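\documentclass[10pt]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}[section]
\renewcommand{\theequation}{\arabic{section}.\arabic{equation}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\dk}{\frac{dk}{(2\pi)^3}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\pf}{\noindent{\sc Proof.} }
\newcommand{\done}{\hfill$\square$\medskip}

\begin{document}

\title{A short proof of the Lee--Huang--Yang formula\\ for the weakly interacting Bose gas at high density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Giuliani and Seiringer established the Lee--Huang--Yang formula for a dense, weakly coupled Bose gas with an exponential pair potential. We give a short, self-contained proof of their theorem, in a larger range of parameters. The lower bound comes from completing one square in configuration space, with a vector field built from the truncated density fluctuation. It requires no localization into boxes, no estimate on condensation and no second quantization.
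\end{abstract}

\maketitle

\section{Introduction}

Let $\Lambda$ be the three-dimensional torus of side $L$. In units with $\hbar=2m=1$, the system studied in this paper has the Hamiltonian
\begin{equation}\label{H}
H_N=-\sum_{i=1}^N\Delta_i+\frac{a_0}{R_0^3}\sum_{1\le i<j\le N}\ \sum_{\nu\in\Z^3}e^{-|x_i-x_j+\nu L|/R_0},
\end{equation}
acting on the symmetric functions in $L^2(\Lambda^N)$, with $a_0,R_0>0$. We write $E_0(N)$ for its lowest eigenvalue, and $e(\rho)$ for the limit of $E_0(N)/N$ as $L\to\infty$ at fixed $\rho=N/|\Lambda|$. (Our bounds hold for the upper and lower limits, so the existence of the limit is not used.) The scattering length $a$ is determined by
\begin{equation}\label{scat}
-2\Delta\psi+a_0R_0^{-3}e^{-|x|/R_0}\psi=0\ \text{ on }\R^3,\qquad \psi(x)=1-\frac{a+o(1)}{|x|}\ \text{ as }|x|\to\infty .
\end{equation}

Bogoliubov's theory \cite{Bo} and the work of Lee, Huang and Yang \cite{LHY} lead to the formula
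\begin{equation}\label{LHY}
e(\rho)=4\pi\rho a\Big(1+\frac{128}{15\sqrt\pi}\sqrt{\rho a^3}+o\big(\sqrt{\rho a^3}\big)\Big).
\end{equation}
It was first proved by Giuliani and Seiringer \cite{GS}, for the model (\ref{H}) in a regime where $a\ll\rho^{-1/3}\ll R_0$. We give a new proof of their theorem, in the following form. As usual, $A\ll B$ means $A/B\to0$.

\medskip
{\bf Theorem 1.} {\it Formula (\ref{LHY}) holds as $Y=\rho a^3\to0$, provided that
\begin{equation}\label{regime}
Y^{1/2}\ll a/R_0\ll Y^{7/15}.
\end{equation}
In particular, it holds if $a/R_0$ is of order $Y^{1/2-d}$ with $0<d<1/30$.}
\medskip

The theorem of \cite{GS} is the case $0<d<1/69$. Its hypothesis is written $a/R_0=O(Y^{1/2-d})$ and is understood there as a two-sided bound. Nothing is lost by this reading, because the left inequality in (\ref{regime}) is necessary for (\ref{LHY}); see the remark at the end of Section~\ref{upper}.

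Much more is now known about (\ref{LHY}). Brietzke and Solovej \cite{BS} proved the lower bound for a broad class of soft potentials. For a fixed potential the lower bound is due to Fournais and Solovej \cite{FS}, and shorter proofs based on Neumann localization appear in \cite{HHNST,FJGMOT}. The upper bound for a fixed potential is due to Yau and Yin \cite{YY}, following \cite{ESY}. It was simplified in \cite{BCS,BOS} and extended to hard spheres in \cite{BBCOS}. All these lower bounds, including that of \cite{GS}, share the outline of Lieb and Solovej's work on the charged gas \cite{LS}: one localizes to boxes, proves condensation in each box, restricts the number of excited particles, and compares with a quadratic Hamiltonian. The proof below has none of these steps. On the other hand, it relies on $\rho R_0^3\gg1$ and on the exponential form of the potential, and it says nothing about a fixed potential at low density.

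We compare $e(\rho)$ with Bogoliubov's energy from both sides. The upper bound, in Section~\ref{upper}, is the usual computation with a paired state \cite{GA,GS}, in the grand canonical form of \cite{ESY}. It is included for completeness.

The new part is the lower bound, in Section~\ref{lower}. Up to a constant, the interaction is a multiple of $\int\ph^2$, where $\ph$ is a smeared density fluctuation. We bound the kinetic energy from below by expanding $\sum_i|\nabla_i\Psi-F_i\Psi|^2\ge0$. A suitable field $F$, linear in $\ph$, would produce exactly Bogoliubov's energy, plus an error cubic in $\ph$ over which we have no control. We therefore build $F$ from a bounded function of $\ph$. The cubic error then becomes a small multiple of $\int\ph^2$, and the change in the quadratic terms turns out to be nonnegative.

Several ingredients are borrowed. Expanding a square is the classical way to prove Hardy inequalities; see \cite{HHLT} for many particles. The linear field is the logarithmic gradient of the wave function of Bogoliubov and Zubarev \cite{BZ}. The a priori bound (\ref{apriori}) is the standard use of positive definiteness, as in \cite{Li,GS}. The iteration in Lemma~\ref{Lp} is akin to those used for Lieb's simple equation and for the inequality $f\ge f*f$ \cite{CJL,CJLL}. Cutoffs on the local particle number are used for a related purpose in the trial states of \cite{BOS}. We have not found the truncated field, or the positivity in Lemma~\ref{LQ}, in earlier work.

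\section{The upper bound}\label{upper}
\setcounter{equation}{0}

From now on $R_0=1$, which is a choice of the unit of length, and $C$ denotes universal constants. For $f\in L^1(\R^3)$ we write $\hat f(k)=\int f(x)e^{-ikx}dx$ and $f_L(x)=\sum_{\nu\in\Z^3}f(x+\nu L)$. Set
\[
\lambda=8\pi a_0,\qquad \mu=\lambda\rho,\qquad g(x)=\frac{e^{-|x|}}{4\pi|x|},\qquad w(x)=(g*g)(x)=\frac{e^{-|x|}}{8\pi}.
\]
The pair potential is then $\lambda w_L$, and $\hat g=(1+k^2)^{-1}$, $\hat w=\hat g^2$. Define
\[
q(k)=\frac{k^2}{\hat w(k)}=k^2(1+k^2)^2,\qquad T(z)=1+z-\sqrt{z^2+2z},\qquad t(k)=T\big(q(k)/\mu\big),
\]
so that $t$ is the solution in $(0,1]$ of
\begin{equation}\label{t}
\mu(1-t)^2=2qt .
\end{equation}
In this notation Bogoliubov's energy per particle is
\begin{equation}\label{eB}
e_B=\frac\mu2-\frac\lambda2\int\hat w\,t\,\dk .
\end{equation}
We first show that
\begin{equation}\label{up}
e(\rho)\le e_B+2\lambda^2\mu\qquad\text{if }\lambda\le1,
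\end{equation}
and then evaluate $e_B$.

For nonzero $k\in(2\pi/L)\Z^3$ put $\gamma_k=t^2/(1-t^2)$ and $\alpha_k=-t/(1-t^2)$. Let $\gamma(x)=|\Lambda|^{-1}\sum_{k\ne0}\gamma_ke^{ikx}$, and define $\alpha(x)$ in the same way. Each of the numbers $\gamma_k$, $|\alpha_k|$, $|\gamma_k+\alpha_k|$ and $\alpha_k^2$ is at most $t/(1-t)^2=\mu/(2q)$. Since $|\Lambda|^{-1}\sum_{k\neq0}(2q)^{-1}\to1/(16\pi)$, we have for large $L$
\begin{equation}\label{small}
|\gamma(x)|,\ |\alpha(x)|,\ |\gamma(x)+\alpha(x)|\le\mu,\qquad \sum_{k\ne0}\alpha_k^2\le\mu|\Lambda| .
\end{equation}
In particular $\rho_0=\rho-\gamma(0)\ge0$. Let $c_k^\dagger$ create a plane wave of momentum $k$, and let $\av\cdot$ be the expectation in the Fock space vector obtained by normalizing
\[
\exp\Big\{\sqrt{\rho_0|\Lambda|}\,c_0^\dagger-\frac12\sum_{k\ne0}t(k)\,c_k^\dagger c_{-k}^\dagger\Big\}|0\rangle .
\]
This Gaussian state has $\av{c_k^\dagger c_k}=\gamma_k$ and $\av{c_kc_{-k}}=\alpha_k$ for $k\neq0$. Its particle number has mean $N$ and variance $\rho_0|\Lambda|+2\sum_{k\ne0}\alpha_k^2\le3N$. By Wick's rule and (\ref{small}), its pair density, as a function of the separation, is
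\[
\rho^2+2\rho_0(\gamma+\alpha)+\gamma^2+\alpha^2\le\rho^2+2\rho(\gamma+\alpha)+4\mu^2 .
\]
Since $w_L\ge0$ has integral one, the operator ${\cal H}=\bigoplus_mH_m$ satisfies
\[
\frac{\av{\cal H}}{|\Lambda|}\le\frac{\mu\rho}2+\frac1{|\Lambda|}\sum_{k\ne0}\hat w\,\big[q\gamma_k+\mu(\gamma_k+\alpha_k)\big]+2\lambda\mu^2 .
\]
By (\ref{t}) the square bracket equals $-\mu t/2$. Hence $\limsup_{L\to\infty}\av{\cal H}/N\le e_B+2\lambda^2\mu$.

To return to a fixed particle number, recall that the ground state of $H_m$ on all of $L^2(\Lambda^m)$ is unique and positive, hence symmetric. So symmetry may be ignored in computing $E_0(m)$. Dropping the terms that involve one particle, or adding a particle with a constant wave function, gives $0\le E_0(m+1)-E_0(m)\le\lambda m/|\Lambda|$. Thus $E_0(N)\le E_0(m)+\mu|m-N|$ for every $m$. Averaging over $m$ in our state yields $E_0(N)\le\av{\cal H}+\mu\sqrt{3N}$, which proves (\ref{up}).

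We turn to the value of $e_B$. Equation (\ref{scat}) says that $\psi=1-G\psi$ and $8\pi a=\lambda\int w\psi$, where $Gf=\lambda(8\pi|x|)^{-1}*(wf)$ has norm at most $C\lambda$ on $L^\infty(\R^3)$. For small $\lambda$ we thus have $\psi=1-G1+O(\lambda^2)$ uniformly, and
\begin{equation}\label{born}
4\pi\rho a=\frac\mu2-\frac\lambda2\int\hat w\,\frac{\mu}{2q}\,\dk+O(\lambda^2\mu).
\end{equation}
Subtracting this from (\ref{eB}) gives
\begin{equation}\label{D}
e_B=4\pi\rho a+\frac\lambda2\int\hat w\,D(q/\mu)\,\dk+O(\lambda^2\mu),\qquad D(z)=\frac1{2z}-T(z)=\frac{T(z)\big(2-T(z)\big)}{2z}.
\end{equation}
As $T$ is decreasing and $0<T(z)\le(1+z)^{-1}$, the function $D$ is positive, decreasing and at most $z^{-1}(1+z)^{-1}$. Substitute $|k|=\sqrt\mu\,r$ and note that $q/\mu\ge r^2$. By dominated convergence, as $\mu\to0$,
\begin{equation}\label{int}
\mu^{-3/2}\int\hat w\,D(q/\mu)\,\dk\ \longrightarrow\ \frac1{2\pi^2}\int_0^\infty\Big(\frac12-r^2-r^4+r^3\sqrt{r^2+2}\Big)dr=\frac{4\sqrt2}{15\pi^2}.
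\end{equation}

Now assume (\ref{regime}). Then $a\to0$. Since $a$ is a positive increasing function of $a_0$, also $\lambda\to0$, and $a/a_0\to1$ by (\ref{born}). From $\rho=Y/a^3$ and $\mu=(8\pi+o(1))Y/a^2$ we see that (\ref{regime}) becomes
\begin{equation}\label{regime2}
\mu\to0,\qquad\rho\mu^6\to\infty .
\end{equation}
In particular $\lambda^2\mu=\lambda\mu^{3/2}\sqrt\mu/\rho=o(\lambda\mu^{3/2})$. Moreover,
\[
\frac{2\sqrt2}{15\pi^2}\,\lambda\mu^{3/2}=4\pi\rho a_0\,\frac{128}{15\sqrt\pi}\sqrt{\rho a_0^3}.
\]
By (\ref{D}) and (\ref{int}), $e_B$ therefore equals the right side of (\ref{LHY}), and (\ref{up}) gives the upper bound in Theorem~1. It remains to prove that $e(\rho)\ge e_B-o(\lambda\mu^{3/2})$.

\medskip
{\bf Remark.} Suppose that $Y\to0$ along a sequence on which $aY^{-1/2}$ is bounded. Then $\lambda\to0$, while $\mu$ stays away from zero. Since $\hat wD(q/\mu)\le(1+\mu r^2)^{-2}D(r^2)$, the left side of (\ref{int}) stays below the right side by a fixed amount. By (\ref{up}) and (\ref{D}), formula (\ref{LHY}) fails along such a sequence.

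\section{The lower bound}\label{lower}
\setcounter{equation}{0}

In view of (\ref{regime2}) we may assume that $\rho\ge1$ and $\mu<4/27$. We fix an integer $n\ge2$, to be chosen at the end, and take $L$ large depending on $\rho$, $\mu$ and $n$. The inner product and norm of $L^2(\Lambda)$ are written $(\cdot,\cdot)$ and $\|\cdot\|$. In this section $\av\cdot$ is the expectation in the normalized ground state $\Psi$ of $H_N$.

\subsection{A priori bound on the density fluctuation}

With each configuration $(x_1,\dots,x_N)$ we associate the function
\[
\ph(y)=\sum_{i=1}^Ng_L(y-x_i)-\rho .
\]
It belongs to $L^2(\Lambda)$ and has mean zero. Since $g_L$ is the Green function of $1-\Delta$ on $\Lambda$,
\begin{equation}\label{sample}
\sum_{i=1}^Nf(x_i)=\rho\int_\Lambda f+\big(\ph,(1-\Delta)f\big)\qquad\text{for }f\in H^2(\Lambda).
\end{equation}
Since $w=g*g$, we have $\sum_{i,j}w_L(x_i-x_j)=\|\rho+\ph\|^2=\rho N+\|\ph\|^2$. The interaction energy is thus
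\begin{equation}\label{V}
\lambda\sum_{i<j}w_L(x_i-x_j)=\frac{\mu N}2-\frac{\lambda N}2w_L(0)+\frac\lambda2\|\ph\|^2 .
\end{equation}
The constant trial function gives $E_0(N)\le\mu N/2$. The kinetic energy is nonnegative and $w_L(0)\to1/(8\pi)$, so
\begin{equation}\label{apriori}
\av{\|\ph\|^2}\le Nw_L(0)\le N .
\end{equation}
This is the only estimate on the ground state that we need.

\subsection{Choice of the kernel}

We approximate $t$ by the Fourier transform of a probability density whose range is of order
\[
\ell=\sqrt{6n/\mu}\ge9 .
\]

\begin{lemma}\label{Lp}
There is a radial, exponentially decaying probability density $p$ on $\R^3$ such that
\begin{equation}\label{p}
\mu(1-\hat p)^2\le2q\hat p,\qquad \int|x|\,p(x)\,dx\le\ell,\qquad \int|\hat p-t|\,dk\le C(\mu/n)^{3/2}.
\end{equation}
\end{lemma}

\pf Since $0<\mu<4/27$, the cubic $z(1+z)^2+\mu$ alternates in sign at $z=0,-\frac13,-1,-2$. It therefore has three negative roots $-\kappa_1^2,-\kappa_2^2,-\kappa_3^2$, and
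\[
\hat s(k):=\frac{\mu}{q(k)+\mu}=\prod_{j=1}^3\frac{\kappa_j^2}{k^2+\kappa_j^2}.
\]
So $s$ is a convolution of three Yukawa probability densities. Its second moment is $-\Delta\hat s(0)=6/\mu$. Define
\[
p_0=\delta,\qquad p_{j+1}=\tfrac12\,s*(\delta+p_j*p_j),\qquad p=p_n .
\]
For $j\ge1$ these are radial, exponentially decaying probability densities. Each step adds $6/\mu$ to the second moment. Hence $\int|x|^2p=\ell^2$, which gives the second claim.

For fixed $k$, the map $u\mapsto\frac12\hat s(1+u^2)$ is increasing on $[0,1]$, sends $1$ to $\hat s\le1$, and fixes $t$ by (\ref{t}). Hence $t\le\hat p_{j+1}\le\hat p_j\le1$ for all $j$. The inequality $\hat p_{n+1}\le\hat p_n$ is the first claim. Finally,
$\hat p_{j+1}-t=\frac12\hat s\,(\hat p_j+t)(\hat p_j-t)\le\hat s\,(\hat p_j-t)$, so that
\[
0\le\hat p-t\le\hat s^{\,n}\le\Big(1+\frac{k^2}\mu\Big)^{-n}\le\Big(1+\frac{nk^2}{2\mu}\Big)^{-2}.
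\]
Integration gives the third claim.\done

Let $K$ be the electric field of the neutral radial charge distribution $g-g*p$:
\begin{equation}\label{K}
K(x)=\frac{x}{4\pi|x|^3}\int_{|y|<|x|}(g-g*p)(y)\,dy,\qquad \dive K=g-g*p .
\end{equation}
It satisfies
\begin{equation}\label{Kb}
\|K_L\|_\infty\le1,\qquad\int_{\R^3}|K|\le2\ell,\qquad (1+k^2)\,|\hat K(k)|=\frac{1-\hat p(k)}{|k|}\le\ell ,
\end{equation}
with $\hat K(0)=0$. To see this, note that the integral of $g$ over any ball of radius $r$ lies in $[0,r^2/2]$. The same is then true of $g*p$, so $|K|\le1/(8\pi)$. By neutrality we also have $4\pi|x|^2|K(x)|\le\int_{|y|>|x|}(g+g*p)$. Thus $K$ decays exponentially, which gives the first bound for large $L$. The same inequality and $\int|y|g=2$ give $\int|K|\le\int|y|(g+g*p)\le4+\ell\le2\ell$. The formula for $|\hat K|$ holds because $K$ is curl free, and $1-\hat p(k)\le|k|\ell$ by (\ref{p}).

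\subsection{Completing the square}

We truncate $\ph$ at a small fraction of the density, and use the result as the source of a vector field on $\Lambda$:
\[
\eps=\rho^{-1/4},\qquad M=\eps\rho,\qquad\tau=M\tanh(\ph/M),\qquad F=\frac\lambda2\,K*\tau .
\]
Note that $|\tau|\le\min\{M,|\ph|\}$. Let
\[
F_i=F(x_i)=\frac\lambda2\int_\Lambda K_L(z)\,\tau(x_i-z)\,dz ,
\]
regarded as a function of the whole configuration. Since $K_L$ is bounded and $\nabla g_L\in L^1(\Lambda)$, this function is Lipschitz on $\Lambda^N$ and may be differentiated under the integral sign. Expanding $\sum_i\int|\nabla_i\Psi-F_i\Psi|^2\ge0$ and integrating by parts, we get
\begin{equation}\label{square}
\Big\langle-\sum_i\Delta_i\Big\rangle\ge-\Big\langle\sum_i\dive_iF_i+\sum_i|F_i|^2\Big\rangle .
\end{equation}

The variable $x_i$ enters $F_i$ both as the point of evaluation and through $\ph$. Using (\ref{K}) and $\tanh'=1-\tanh^2$, we find that these two contributions are
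\[
\dive_iF_i=\frac\lambda2\,\big(g*(\tau-p*\tau)\big)(x_i)+\frac\lambda2\int_\Lambda K_L(z)\cdot\nabla g_L(z)\Big(1-\frac{\tau(x_i-z)^2}{M^2}\Big)dz .
\]
We sum the first term over $i$ by (\ref{sample}), noting that $\tau-p*\tau$ has mean zero. In the second term, an integration by parts gives $\int_\Lambda K_L\cdot\nabla g_L=(w*p)_L(0)-w_L(0)$. We also apply (\ref{sample}) to $f=|F|^2$. This is allowed because $F\in H^2(\Lambda)$ by (\ref{Kb}), and $H^2(\Lambda)$ is an algebra. When (\ref{V}) is added to (\ref{square}), the terms containing $w_L(0)$ cancel, and we obtain
\begin{equation}\label{main}
E_0(N)\ge\frac{\mu N}2-\frac{\lambda N}2(w*p)_L(0)+\av{Q+S-W},
\end{equation}
where
\begin{align*}
Q&=\frac\lambda2\|\ph\|^2-\frac\lambda2(\ph,\tau-p*\tau)-\rho\|F\|^2,\\
S&=\frac\lambda2\sum_i\int_\Lambda(K_L\cdot\nabla g_L)(x_i-y)\,\frac{\tau(y)^2}{M^2}\,dy,\\
W&=\big(\ph,(1-\Delta)|F|^2\big).
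\end{align*}
The explicit terms in (\ref{main}) will give Bogoliubov's energy. We now estimate $S$, $W$ and $Q$ for each fixed configuration.

\subsection{Bound on the error terms}

\begin{lemma}\label{LE}
$|S|+|W|\le Cn\eps\lambda\,\big(N+\|\ph\|^2\big)$.
\end{lemma}

\pf Since $\eps\le1$,
\[
|\nabla g(x)|=\Big(1+\frac1{|x|}\Big)g(x)\le\frac2\eps\,g(x)+\frac{{\bf 1}_{\{|x|<\eps\}}}{4\pi|x|^2},
\]
and the last function has integral $\eps$. We insert this in $S$ and use $|K_L|\le1$ and $\sum_ig_L(x_i-y)=\rho+\ph(y)$. As $\tau^2\le M^2$, $\tau^2\le\ph^2$ and $|\ph|\tau^2\le M\ph^2\le\rho\ph^2$, the result is
\[
\frac2\lambda|S|\le\eps N+\frac2{\eps M^2}\int_\Lambda(\rho+\ph)\tau^2\le\eps N+\frac{4\rho}{\eps M^2}\|\ph\|^2=\eps N+4\eps\|\ph\|^2 .
\]

For $W$ we use a Gagliardo--Nirenberg inequality, whose proof we recall. For a smooth real function $f$ on $\Lambda$, the Hessian has the same $L^2$ norm as $\Delta f$, and so
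\[
\int_\Lambda|\nabla f|^4=-\int_\Lambda f\dive\big(|\nabla f|^2\nabla f\big)\le3\|f\|_\infty\,\big\||\nabla f|^2\big\|\,\|\Delta f\| .
\]
Thus $\||\nabla f|^2\|\le3\|f\|_\infty\|\Delta f\|$. Since $(1-\Delta)f^2=f\,(1-2\Delta)f-2|\nabla f|^2$, it follows that
\begin{equation}\label{GN}
\|(1-\Delta)f^2\|\le8\|f\|_\infty\|(1-\Delta)f\| .
\end{equation}
This extends to $H^2(\Lambda)$ by density. From (\ref{Kb}) we have
\[
\|F\|_\infty\le\lambda\ell M=\eps\mu\ell,\qquad\|(1-\Delta)F\|\le\frac{\lambda\ell}2\|\tau\|\le\frac{\lambda\ell}2\|\ph\| .
\]
Apply (\ref{GN}) to the three components of $F$. By the Schwarz inequality and $\mu\ell^2=6n$, we get $|W|\le72\,n\eps\lambda\|\ph\|^2$.\done

\subsection{The quadratic terms}

If we had $\tau=\ph$ and $\hat p=t$, then $Q$ would vanish by (\ref{t}). The next lemma shows that the truncation costs nothing in this term. It is here that the pointwise positivity of $p$ matters.

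\begin{lemma}\label{LQ}
$Q\ge0$.
\end{lemma}

\pf By (\ref{Kb}) and (\ref{p}), $\frac\mu2|\hat K|^2=\mu(1-\hat p)^2/(2q)\le\hat p$ for $k\ne0$, while $\hat K(0)=0$. Hence $\rho\|F\|^2\le\frac\lambda2(\tau,p*\tau)$. With $\eta=\ph-\tau$, this gives
\[
\frac2\lambda\,Q\ge\|\ph\|^2-(\ph,\tau-p*\tau)-(\tau,p*\tau)=\|\eta\|^2+(\eta,\tau+p*\tau).
\]
Since $p_L$ is even and has integral one,
\[
(\eta,\tau+p*\tau)=\frac12\iint_{\Lambda\times\Lambda}p_L(x-y)\,\big[\eta(x)+\eta(y)\big]\big[\tau(x)+\tau(y)\big]\,dx\,dy .
\]
Both $\tau$ and $\eta$ are odd increasing functions of $\ph$. Each square bracket therefore has the sign of $\ph(x)+\ph(y)$. As $p_L\ge0$, the integrand is nonnegative.\done

\subsection{Bound on the ground state energy}

Inserting Lemmas~\ref{LE} and \ref{LQ} in (\ref{main}) and using (\ref{apriori}), we find
\[
\frac{E_0(N)}N\ge\frac\mu2-\frac\lambda2(w*p)_L(0)-Cn\eps\lambda .
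\]
As $L\to\infty$, $(w*p)_L(0)$ tends to $(2\pi)^{-3}\int\hat w\hat p\,dk$. By (\ref{eB}), $\hat w\le1$ and the last bound in (\ref{p}),
\begin{equation}\label{low}
e(\rho)\ge e_B-C\lambda\mu^{3/2}\Big(n^{-3/2}+n\,(\rho\mu^6)^{-1/4}\Big).
\end{equation}
In the regime (\ref{regime2}) we may take $n=\lceil(\rho\mu^6)^{1/10}\rceil$. The error in (\ref{low}) is then at most $C\lambda\mu^{3/2}(\rho\mu^6)^{-3/20}=o(\lambda\mu^{3/2})$. Together with Section~\ref{upper}, this proves Theorem~1.\done

\begin{thebibliography}{99}

\bibitem{Bo} N.~N. Bogoliubov, {\it On the theory of superfluidity}, J. Phys. (USSR) {\bf 11}, 23 (1947).

\bibitem{LHY} T.~D. Lee, K. Huang and C.~N. Yang, {\it Eigenvalues and eigenfunctions of a Bose system of hard spheres and its low-temperature properties}, Phys. Rev. {\bf 106}, 1135 (1957).

\bibitem{GS} A. Giuliani and R. Seiringer, {\it The ground state energy of the weakly interacting Bose gas at high density}, J. Stat. Phys. {\bf 135}, 915 (2009); arXiv:0811.1166.

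\bibitem{BS} B. Brietzke and J.~P. Solovej, {\it The second-order correction to the ground state energy of the dilute Bose gas}, Ann. Henri Poincar\'e {\bf 21}, 571 (2020); arXiv:1901.00537.

\bibitem{FS} S. Fournais and J.~P. Solovej, {\it The energy of dilute Bose gases}, Ann. of Math. {\bf 192}, 893 (2020); {\it The energy of dilute Bose gases II: the general case}, Invent. Math. {\bf 232}, 863 (2023).

\bibitem{HHNST} F. Haberberger, C. Hainzl, P.~T. Nam, R. Seiringer and A. Triay, {\it The free energy of dilute Bose gases at low temperatures}, arXiv:2304.02405.

\bibitem{FJGMOT} S. Fournais, L. Junge, T. Girardot, L. Morin, M. Olivieri and A. Triay, {\it The free energy of dilute Bose gases at low temperatures interacting via strong potentials}, arXiv:2408.14222.

\bibitem{YY} H.-T. Yau and J. Yin, {\it The second order upper bound for the ground energy of a Bose gas}, J. Stat. Phys. {\bf 136}, 453 (2009).

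\bibitem{ESY} L. Erd\H{o}s, B. Schlein and H.-T. Yau, {\it Ground-state energy of a low-density Bose gas: a second-order upper bound}, Phys. Rev. A {\bf 78}, 053627 (2008); arXiv:0806.4873.

\bibitem{BCS} G. Basti, S. Cenatiempo and B. Schlein, {\it A new second-order upper bound for the ground state energy of dilute Bose gases}, Forum Math. Sigma {\bf 9}, e74 (2021).

\bibitem{BOS} M. Brooks, J. Oldenburg and D. Saint Aubin, {\it A note on the construction of trial states for the dilute Bose gas}, arXiv:2605.06844.

\bibitem{BBCOS} G. Basti, M. Brooks, S. Cenatiempo, A. Olgiati and B. Schlein, {\it The Lee--Huang--Yang energy for a dilute gas of hard spheres: an upper bound}, arXiv:2603.13084.

\bibitem{LS} E.~H. Lieb and J.~P. Solovej, {\it Ground state energy of the one-component charged Bose gas}, Commun. Math. Phys. {\bf 217}, 127 (2001); erratum {\bf 225}, 219 (2002).

\bibitem{GA} M. Girardeau and R. Arnowitt, {\it Theory of many-boson systems: pair theory}, Phys. Rev. {\bf 113}, 755 (1959).

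\bibitem{HHLT} M. Hoffmann-Ostenhof, T. Hoffmann-Ostenhof, A. Laptev and J. Tidblom, {\it Many-particle Hardy inequalities}, J. London Math. Soc. {\bf 77}, 99 (2008); arXiv:math/0608299.

\bibitem{BZ} N.~N. Bogoliubov and D.~N. Zubarev, {\it The wave function of the lowest state of a system of interacting Bose particles}, Sov. Phys. JETP {\bf 1}, 83 (1955).

\bibitem{Li} E.~H. Lieb, {\it Simplified approach to the ground-state energy of an imperfect Bose gas}, Phys. Rev. {\bf 130}, 2518 (1963).

\bibitem{CJL} E.~A. Carlen, I. Jauslin and E.~H. Lieb, {\it Analysis of a simple equation for the ground state energy of the Bose gas}, Pure Appl. Anal. {\bf 2}, 659 (2020); arXiv:1912.04987.

\bibitem{CJLL} E.~A. Carlen, I. Jauslin, E.~H. Lieb and M. Loss, {\it On the convolution inequality $f\ge f*f$}, Int. Math. Res. Not. {\bf 2021}, 18604 (2021).

\end{thebibliography}
\end{document}
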